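\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\K}{\mathcal K}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Eeight}{\mathsf E_8}
\newcommand{\Gtwosplit}{\mathsf G_2'}
\newcommand{\zbar}{\bar z}
\newcommand{\tS}{\tilde\Sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal Slodowy Slices]{Minimal Slodowy Slices: the Anosov Property in Every Type, and a Torelli Theorem in Every Rank}
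\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic Higgs bundles that describe the $\Gtwosplit$-Hitchin component belong to a family defined for every complex simple Lie group, the minimal Slodowy slice. We prove that the holonomies in this slice are Anosov for every simple group. This settles the case of $\Eeight$, left open by Bronstein, Davalo, and Li. We then prove that on the real slice of $\SL_n\R$, for every $n\geq3$, the holonomy determines both the marked Riemann surface and the Higgs bundle. In particular, Labourie's map embeds the bundle of cubic differentials over Teichm\"uller space in the $\PSL_4\R$-Hitchin component, although the full map is not injective in that rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, and write $\Gamma=\pi_1S$. For a split real simple group $G$, the Hitchin component $\Hit(S,G)$ is parametrized by Higgs bundles once a Riemann surface $\Sigma$ is chosen \cite{Hit92}. Two theorems make this description geometric. First, Hitchin representations are Anosov \cite{Lab06,FG06}, and therefore uniformize closed manifolds \cite{GW12,KLP18a}. Second, in rank two the representation singles out $\Sigma$: there is exactly one choice for which the Higgs bundle is cyclic \cite{Lof01,Lab07,Lab17}. Evans \cite{Eva} builds on the second theorem, in the form given by Collier and Toulisse \cite{CT}. He attaches a canonical almost-complex curve to each point of $\Hit(S,\Gtwosplit)$ and turns it into a geometric structure modeled on $\mathsf{Ein}^{2,3}$. In rank at least three this route is blocked, since Sagman and Smillie found Hitchin representations with more than one equivariant minimal surface \cite{SS}. One would like to know for which Higgs bundles in higher rank the two theorems survive.

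The construction of \cite{Eva} needs the second fundamental form of the curve to vanish nowhere. This says that the component of the Higgs field along a long root vanishes nowhere, and in that form the condition makes sense for any complex simple group $G$. The highest coroot grades the Lie algebra as $\g=\g_{-2}\oplus\dots\oplus\g_2$, with $\dim\g_{\pm2}=1$. A \emph{minimal bundle} is a polystable Higgs bundle compatible with this grading whose Higgs field is $e+r$, where $e$ is a nowhere vanishing $\g_{-2}$-component and $r$ is an arbitrary $\g_1$-component. These bundles form the \emph{minimal Slodowy slice} of Bronstein, Davalo, and Li \cite{BDL}, which lies in a global Slodowy slice of Collier and Sanders \cite{CS21}. As $\Sigma$ varies, its holonomies fill a half-dimensional subset of the character variety. For $\mathsf G_2$ this subset contains $\Hit(S,\Gtwosplit)$.

Following work on small groups \cite{Fil,Zha,BD,DE1,DE2}, it is shown in \cite{BDL} that these holonomies are Anosov unless $G$ has type $\Eeight$, and that the holonomy map is an immersion at stable points. Our first theorem removes the exception. Let $P$ be the parabolic subgroup with Lie algebra $\g_0\oplus\g_1\oplus\g_2$.\\

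\textbf{Theorem A}: \emph{Let $G$ be any complex simple Lie group of rank at least two, including $\Eeight$. The holonomy of every minimal bundle over a closed Riemann surface of genus at least two is $P$-Anosov.}\\

Our second theorem passes from immersion to global injectivity. For $\SL_n\R$, a \emph{real minimal bundle} has the form
\[
E=L\oplus L^{-1}\oplus W,\qquad L\xrightarrow{\ e\ }L^{-1}\xrightarrow{\ \nu\ }W\xrightarrow{\ \nu^\dagger\ }L .
\]
Here the arrows are twisted by the canonical bundle $\K$, the map $e$ is an isomorphism, $W$ is an orthogonal bundle of rank $n-2$, and $\nu^\dagger$ is the transpose of $\nu$.\\

\textbf{Theorem B}: \emph{Let $n\geq3$. Suppose that two real minimal bundles of rank $n$, over marked Riemann surfaces $\Sigma$ and $\Sigma'$, have holonomies conjugate in $\GL_n\R$. Then $\Sigma=\Sigma'$ in Teichm\"uller space, and the two bundles are isomorphic, compatibly with their splittings and orthogonal structures.}\\

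No stability beyond polystability is assumed, and there is no smallness condition on $\nu$. For $n=3$ the theorem applies to the deformations of Barbot representations constructed in \cite{BD}. For $n=4$ the slice meets the Hitchin component. Let $\mathcal Q_3\to T(S)$ be the bundle of holomorphic cubic differentials over Teichm\"uller space.\\

\textbf{Corollary C}: \emph{The map $\mathcal Q_3\to\Hit(S,\PSL_4\R)$ sending $(\Sigma,q_3)$ to the holonomy of the Higgs bundle with differentials $(0,q_3,0)$ is a homeomorphism onto a closed subset.}\\

This subset has dimension $16(g-1)$, in a component of dimension $30(g-1)$. For $q_3\neq0$ the representation does not lie in $\mathsf{PSp}_4\R$, so the corollary does not follow from the rank two theory. For families of cyclic bundles whose holonomy does not reduce to rank two, the rigidity results we know of are infinitesimal or local \cite{Lab17,Nie24,CTW,BDL}. In Section \ref{Sec:GW} we also record the closed flag manifolds that Theorem A provides.

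We emphasize the limits of Theorem B. We do not prove injectivity on the complex slices, or on the real slices of orthogonal and exceptional groups. We also do not claim that the associated minimal surface is unique among \emph{all} equivariant minimal surfaces.

\subsection{Remarks on the Proofs}

For Theorem A we follow \cite{BD,BDL,DE2} in constructing cones that are nested along the geodesic flow of the metric defined by $e$. The cones of \cite{BDL} live in a module on which the highest coroot has only three weights, and $\Eeight$ has no such module. We work instead in the flag manifold $G/P$. The new observation is that the singular values of one operator on the $56$-dimensional space $\g_1$ detect the three $8$-dimensional modules of a subalgebra $\mathfrak{so}_8\subset\mathfrak e_8$. The \emph{eighth} largest singular value defines an invariant domain. A symmetry argument reduces its invariance to $\mathfrak{so}_8$ with no loss in the constant. This matters because the available bound on $r$ leaves no room to spare.

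For Theorem B we use the forms $H_p$, $p\in\tS$, which are positive on $L\oplus L^{-1}$ and negative on $W$. They define the auxiliary harmonic map of \cite{BDL}. Given two bundles with the same holonomy, we minimize $\mathrm{tr}(H_p^{-1}H'_{p'})$ over pairs of points. This kind of two-point maximum principle goes back, in our subject, to Collier, Tholozan, and Toulisse \cite{CTT19}. Their argument uses the negative definite normal bundle of a maximal surface in $\mathbb H^{2,k}$. Our surfaces have indefinite normal bundle. What replaces definiteness is that $\partial H$ has rank one and does not involve $\nu$. At a minimum, the first and second derivative tests then force the two splittings to agree.

\subsection{Organization}

Section \ref{Sec:Prelims} fixes notation and states the results we quote. Theorem A is proved in Section \ref{Sec:Anosov} and Theorem B in Section \ref{Sec:Torelli}. Section \ref{Sec:Examples} treats Corollary C and the geometric structures. Appendix \ref{App} proves the a priori estimate on $r$.

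\section{Preliminaries}\label{Sec:Prelims}

\subsection{Lie Theory Preliminaries}

Let $G$ be a connected complex simple Lie group of rank at least two, with maximal compact subgroup $K$. Write $x\mapsto x^*$ for the antilinear map of $\g$ equal to $-1$ on the Lie algebra of $K$. Choose a $*$-invariant Cartan subalgebra and positive roots. Let $\theta$ be the highest root and $h$ its coroot. Normalize the invariant form by $(h,h)=2$, so that long roots have squared length $2$, and put $|x|^2=(x,x^*)$.

Let $\g_j$ be the $j$-eigenspace of $\mathrm{ad}\,h$. Denote by $G_0$ the centralizer of $h$, and set $K_0=K\cap G_0$. The lines $\g_{\pm2}$ generate a copy of $\mathfrak{sl}_2$, and we write $K_\theta<K$ for the corresponding compact subgroup. It preserves $\g_1\oplus\g_{-1}$. The parabolic $P$ corresponds to the set $\Theta$ of simple roots that do not vanish on $h$. This set is invariant under the opposition involution. We identify $N=\exp(\g_{-1}\oplus\g_{-2})$ with the open cell $NP/P\subset G/P$.

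\begin{definition}
A \textbf{three-step module} is a non-trivial finite-dimensional $\g$-module $V=V_1\oplus V_0\oplus V_{-1}$, where $h$ acts on $V_j$ by $j$. We equip $V$ with an inner product for which $x^*$ is the adjoint of $x$.
\end{definition}

The standard modules of the classical algebras are three-step. So are the modules of dimensions $7,26,27,56$ of $\mathsf G_2,\mathsf F_4,\mathsf E_6,\mathsf E_7$.

\begin{lemma}\label{Lem:Norm}
If $V$ is three-step, $x\in\g_1$, and $v\in V_{-1}$, then $|xv|\leq|x||v|$.
\end{lemma}

\begin{proof}
Since $x^*v=0$, we have $|xv|^2=-\langle[x,x^*]v,v\rangle$. It suffices to show that $[x,x^*]$ has operator norm at most $|x|^2$ for every $x\in\g$. After conjugating by $K$, assume that $[x,x^*]$ lies in the Cartan subalgebra. A weight $\lambda$ of $V$ then takes on it the value $\sum_\gamma|x_\gamma|^2(\lambda,\gamma)$, where the $x_\gamma$ are the root components of $x$. Long roots are conjugate to $\theta$, so $|(\lambda,\gamma)|\leq1$ for long $\gamma$. The same holds for short roots, which lie in the convex hull of the long ones.
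\end{proof}

\subsection{Higgs Bundle Preliminaries}

Let $\Sigma$ be a Riemann surface structure on $S$.

\begin{definition}
A \textbf{minimal bundle} is a holomorphic principal $G_0$-bundle $\mathcal P$ on $\Sigma$ with a holomorphic section $\Phi$ of $\mathcal P[\g_{-2}\oplus\g_1]\otimes\K$. We require that the $\g_{-2}$-component of $\Phi$ vanish nowhere, and that the associated $G$-Higgs bundle be polystable.
\end{definition}

In a local coordinate we write $\Phi=\phi\,dz=(e+r)\,dz$. By the non-abelian Hodge correspondence \cite{Hit87,Sim88,Cor88}, there is a harmonic metric. Its Chern connection $\nabla$ satisfies $F_\nabla+[\Phi,\Phi^*]=0$, and $D=\nabla+\Phi+\Phi^*$ is flat. The holonomy $\rho:\Gamma\to G$ of $D$ is the holonomy of the bundle.

The harmonic metric can be taken to be a reduction of $\mathcal P$ to $K_0$, as in \cite{BDL}. Indeed, $\exp(2\pi ih/3)$ multiplies $\Phi$ by a cube root of unity. It therefore acts with finite order on the nonpositively curved symmetric space of harmonic metrics, and we take a fixed point. With this choice $\nabla$ preserves the grading, and
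\[
g_e=|e|^2|dz|^2
\]
is a Riemannian metric on $\Sigma$. The next estimate is proved in Appendix \ref{App}.

\begin{proposition}\label{Prop:Estimate}
For every minimal bundle there is $\varepsilon\in(0,1)$ such that $|r|\leq\sqrt2(1-\varepsilon)|e|$ on $\Sigma$.
\end{proposition}

\begin{definition}
A \textbf{real minimal bundle} of rank $n$ consists of a line bundle $L$ with an isomorphism $e:L\to L^{-1}\K$, an orthogonal bundle $W$ of rank $n-2$ with trivial determinant, and a holomorphic map $\nu:L^{-1}\to W\K$. We require that $E=L\oplus L^{-1}\oplus W$ with Higgs field $e+\nu+\nu^\dagger$ be polystable.
\end{definition}

This is a minimal bundle for $\SL_n\C$. The pairing of $L$ with $L^{-1}$ and the form on $W$ make $E$ an orthogonal bundle with symmetric Higgs field. The fixed point argument above gives a harmonic metric that is also compatible with this form. Thus $E$ carries a $D$-parallel isometric conjugation $v\mapsto\bar v$, which exchanges $L$ with $L^{-1}$ and preserves $W$. In particular the holonomy lies in $\SL_n\R$.

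We will use two standard facts about harmonic metrics on a flat bundle over a closed surface. Any two of them differ by a parallel automorphism, and induce the same $\nabla$ and $\Phi$. Moreover, the holomorphic differentials obtained from $\Phi$ depend continuously on the Riemann surface and on the holonomy.

\subsection{Anosov Representations}

Let $\mu$ be the Cartan projection of $G$. By \cite{KLP18b,BPS19}, a representation $\rho:\Gamma\to G$ is $P$-Anosov if and only if there are $c,C>0$ with
\begin{equation}\label{Eq:Anosov}
\alpha(\mu(\rho(\gamma)))\geq c|\gamma|-C\qquad\text{for all }\gamma\in\Gamma,\ \alpha\in\Theta .
\end{equation}
For $\SL_n\C$, this says that the first two singular values of $\rho(\gamma)$ separate exponentially fast, and likewise the last two. In that case, if $\gamma_k\to\infty$, then a subsequence of $\rho(\gamma_k)/\|\rho(\gamma_k)\|$ converges to a matrix of rank one.

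\section{From Higgs Bundles to Anosov Representations}\label{Sec:Anosov}

Fix a minimal bundle, let $\varepsilon$ be given by Proposition \ref{Prop:Estimate}, and set
\[
\mathcal B=\{x\in\g_1\;:\;|x|\leq\sqrt2(1-\varepsilon)\}.
\]
The results of Sections \ref{Sec:Transport} and \ref{Sec:ThreeStep} are a version of the nested cones of \cite{BDL}. We prove them in the form needed later.

\subsection{Parallel Transport along Geodesics}\label{Sec:Transport}

\begin{lemma}\label{Lem:ODE}
Along each unit speed geodesic of $g_e$ there is a unitary frame in which $D$-parallel transport solves
\begin{equation}\label{Eq:ODE}
\dot A=(h+x(t)+x(t)^*)A,\qquad x(t)\in\mathcal B .
\end{equation}
This frame differs from a frame of the $K_0$-reduction by a constant element of $K_\theta$.
\end{lemma}

\begin{proof}
The map $e\,dz:T\Sigma\to\mathcal P[\g_{-2}]$ is a holomorphic isometry of Hermitian line bundles. Hence it carries the Levi-Civita connection to $\nabla$. In a $\nabla$-parallel $K_0$-frame along the geodesic, its value on the velocity is a constant unit vector $e_0\in\g_{-2}$. The value of $r\,dz$ is some $r_0(t)\in\mathcal B$. Parallel transport solves $\dot A=-(e_0+e_0^*+r_0+r_0^*)A$.

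Choose $k\in K_\theta$ with $\Ad_k(-e_0-e_0^*)=h$. Then $\Ad_k(-r_0-r_0^*)$ is a self-adjoint element of $\g_1\oplus\g_{-1}$ with the same norm. So it equals $x+x^*$, with $x\in\g_1$ and $|x|=|r_0|$.
\end{proof}

For $x\in\g_1$, let $\xi_x$ be the vector field on $N\subset G/P$ generated by $h+x+x^*$.

\begin{definition}
A \textbf{trapping function} is a proper, locally Lipschitz function $\varphi:N\to[0,\infty)$ with $\varphi(1)=1$ and the following property. For some $\delta\in(0,1)$,
\begin{equation}\label{Eq:Trap}
d\varphi_n(\xi_x)\leq-\varepsilon
\end{equation}
for all $x\in\mathcal B$, at every point $n$ where $\varphi$ is differentiable and $|\varphi(n)-2|<\delta$.
\end{definition}

\subsection{Three-Step Modules}\label{Sec:ThreeStep}

Let $V$ be a three-step module. For $v=v_1+v_0+v_{-1}$, define
\[
Q(v)=|v_1|^2-|v_0|^2-|v_{-1}|^2,\qquad R(v)=\frac{|v|^2}{|v_1|^2}=2-\frac{Q(v)}{|v_1|^2},
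\]
the latter when $v_1\neq0$.

\begin{lemma}\label{Lem:Cone}
Suppose $\dot v=(h+x+x^*)v$ with $x\in\mathcal B$. Then
\begin{equation}\label{Eq:Q}
\tfrac12\dot Q\geq Q+\varepsilon\,(|v_0|^2+2|v_{-1}|^2).
\end{equation}
Moreover, there is $\delta\in(0,1)$, independent of $x$, such that $\dot R\leq-\varepsilon$ whenever $|R-2|\leq\delta$.
\end{lemma}

\begin{proof}
In components, the equation reads
\[
\dot v_1=v_1+xv_0,\qquad \dot v_0=x^*v_1+xv_{-1},\qquad \dot v_{-1}=-v_{-1}+x^*v_0 .
\]
The terms pairing $v_1$ with $v_0$ cancel in $\dot Q$, leaving
\[
\tfrac12\dot Q=|v_1|^2+|v_{-1}|^2-2\,\mathrm{Re}\langle xv_{-1},v_0\rangle .
\]
By Lemma \ref{Lem:Norm}, the last term has absolute value at most
\[
2\sqrt2(1-\varepsilon)|v_0||v_{-1}|\leq(1-\varepsilon)(|v_0|^2+2|v_{-1}|^2).
\]
This gives \eqref{Eq:Q}. Where $R=2$, we have $Q=0$ and $\dot R=-\dot Q/|v_1|^2\leq-2\varepsilon$. The second claim follows by compactness of $\mathcal B$ and of $\{R=2\}\subset\mathbb PV$.
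\end{proof}

For $n\in N$, define
\[
\varphi_V(n)=\big\|n|_{V_1}\big\|^2=\max\{R(v)\;:\;0\neq v\in nV_1\}.
\]
The two expressions agree because $nu$ has $V_1$-component $u$ for $u\in V_1$.

\begin{lemma}\label{Lem:ThreeStepTrap}
If $V$ is a self-dual three-step module, then $\varphi_V$ is a trapping function. In particular, a trapping function exists whenever $G$ is not of type $\Eeight$.
\end{lemma}

\begin{proof}
Write $n=\exp(y+z)$ with $y\in\g_{-1}$ and $z\in\g_{-2}$. The map $n|_{V_1}$ has components $y|_{V_1}$ and $(z+y^2/2)|_{V_1}$. By self-duality, $y|_{V_0}$ is, up to sign, the transpose of $y|_{V_1}$. A bound on $\varphi_V(n)$ therefore bounds $y$, and then $z$. So $\varphi_V$ is proper.

Let $n(t)$ be the trajectory of $\xi_x$ through $n$. Choose $v\in nV_1$ realizing the maximum, and let $v(t)$ solve $\dot v=(h+x+x^*)v$. As $P$ preserves $V_1$, we have $v(t)\in n(t)V_1$. Hence $\varphi_V(n(t))\geq R(v(t))$, with equality at $t=0$. If $\varphi_V(n(t))$ is differentiable at $t=0$, the two derivatives agree, and Lemma \ref{Lem:Cone} gives \eqref{Eq:Trap}.

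For the last statement, replace a three-step module $V$ by $V\oplus V^*$.
\end{proof}

\subsection{The Group $\Eeight$}

In this subsection $G=\Eeight$, so $\dim\g_1=56$. Choose a root subsystem of type $\mathsf D_4$ containing $\theta$, with $\mathsf D_4$ as its orthogonal complement. Let $\dd$ and $\dd'$ be the corresponding commuting copies of $\mathfrak{so}_8$, with $h\in\dd$. There is an orthogonal decomposition
\begin{equation}\label{Eq:Branch}
\g=\dd\oplus\dd'\oplus\bigoplus_{i=1}^3V^i\otimes V'^{\,i},
\end{equation}
where $V^i$ and $V'^{\,i}$ are the three $8$-dimensional modules of $\dd$ and $\dd'$. Each $V^i$ is a self-dual three-step module of $\dd$, with graded dimensions $2,4,2$. Put $V=V^1\oplus V^2\oplus V^3$, $\dd_j=\dd\cap\g_j$, and $N_\dd=\exp(\dd_{-1}\oplus\dd_{-2})$. The norm of $\g$ restricts to the normalized norm of $\dd$.

\begin{lemma}\label{Lem:Polar}
Every element of $N$ is conjugate under $K_0$ to an element of $N_\dd$.
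\end{lemma}

\begin{proof}
Since $\g_{-2}\subset\dd$, it is enough to conjugate a given $y\in\g_{-1}$ into $\dd$. The self-adjoint elements of $\g_1\oplus\g_{-1}$ form the isotropy representation of the compact symmetric space $\mathsf E_8/(\mathsf{SU}(2)\cdot\mathsf E_7)$. Here $\mathsf{SU}(2)=K_\theta$ and $\mathsf E_7\subset K_0$. Those lying in $\dd$ form the isotropy representation of $\mathsf{SO}(8)/(\mathsf{SO}(4)\times\mathsf{SO}(4))$. Both spaces have rank four \cite[Chapter X]{Hel}. Hence $\dd$ contains a maximal abelian subspace of the first representation, and such a subspace meets every orbit.

So there are $k_1\in K_\theta$ and $k_2\in\mathsf E_7$ with $\Ad_{k_1k_2}(y+y^*)\in\dd$. As $K_\theta$ preserves $\dd$ and $k_2$ preserves the grading, $\Ad_{k_2}y\in\dd$.
\end{proof}

Define $\varphi(n)$ to be the square of the eighth largest singular value, counted with multiplicity, of
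\[
\Ad_n|_{\g_1}:\g_1\longrightarrow\g .
\]
This function is locally Lipschitz and invariant under conjugation by $K_0$.

\begin{lemma}\label{Lem:Eighth}
On $N_\dd$ we have $\varphi=\varphi_V$.
\end{lemma}

\begin{proof}
Let $n=\exp(y+z)\in N_\dd$. Then $\Ad_n$ preserves the summands of \eqref{Eq:Branch}, and
\[
\g_1=\dd_1\oplus\bigoplus_{i=1}^3V^i_1\otimes V'^{\,i},\qquad\dim\dd_1=8 .
\]
So the singular values of $\Ad_n|_{\g_1}$ are the eight singular values on $\dd_1$, together with those of $n|_{V_1}$, each repeated eight times. In particular, at least eight of them are $\geq\varphi_V(n)^{1/2}$. Any that are strictly larger come from $\dd_1$. It remains to see that not all eight singular values on $\dd_1$ are strictly larger.

Identify $\dd$ with $\Lambda^2V^1$, so that $\dd_1=V^1_1\wedge V^1_0$. The map $y:V^1_0\to V^1_{-1}$ has a kernel, by dimensions. A unit vector $w$ in this kernel satisfies $nw=w$. For a unit vector $u\in V^1_1$, we get
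\[
|n(u\wedge w)|\leq|nu|\leq\varphi_V(n)^{1/2}\,|u\wedge w| .
\]
Thus the smallest singular value on $\dd_1$ is at most $\varphi_V(n)^{1/2}$.
\end{proof}

\begin{proposition}\label{Prop:E8Trap}
The function $\varphi$ is a trapping function for $\Eeight$.
\end{proposition}

\begin{proof}
Properness follows from Lemmas \ref{Lem:Polar} and \ref{Lem:Eighth}, and from Lemma \ref{Lem:ThreeStepTrap} applied to $\dd$. Let $\delta$ be the constant of Lemma \ref{Lem:Cone} for the $\dd$-module $V$. Let $n$ be a point of differentiability of $\varphi$ with $|\varphi(n)-2|<\delta$. Conjugation by $k\in K_0$ preserves $\varphi$ and $\mathcal B$, and sends $\xi_x$ to $\xi_{\Ad_kx}$. By Lemma \ref{Lem:Polar}, we may assume $n\in N_\dd$.

Let $K'\subset K_0$ be the compact connected group corresponding to $\dd'$. It fixes $n$, so the covector $d\varphi_n$ is $K'$-invariant. The real affine function $x\mapsto d\varphi_n(\xi_x)$ is therefore $K'$-invariant too. Averaging over $K'$ gives
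\[
d\varphi_n(\xi_x)=d\varphi_n(\xi_{x'}),
\]
where $x'$ is the orthogonal projection of $x$ to the $K'$-fixed part of $\g_1$. By \eqref{Eq:Branch}, this fixed part is $\dd_1$. Also $|x'|\leq|x|$.

The trajectory of $\xi_{x'}$ through $n$ stays in $N_\dd$, where $\varphi=\varphi_V$. The second paragraph of the proof of Lemma \ref{Lem:ThreeStepTrap} now gives $d\varphi_n(\xi_{x'})\leq-\varepsilon$.
\end{proof}

\subsection{Proof of Theorem A}

In every type we now have a trapping function $\varphi$. Set
\[
\mathcal C=\{\varphi<2+\delta\},\qquad\mathcal C_0=\{\varphi\leq2-\delta\}.
\]
In exponential coordinates, $\mathcal C$ is a bounded open subset of a complex vector space. The set $\mathcal C_0$ is a compact subset of $\mathcal C$ containing a neighborhood $O$ of $1$. Let $A(t)$ solve \eqref{Eq:ODE} with $A(0)=1$.

We claim that for $n\in\mathcal C$ and $t\geq0$,
\begin{equation}\label{Eq:Decay}
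\varphi(A(t)n)\leq\max\{2-\delta,\ \varphi(n)-\varepsilon t\}.
\end{equation}
By the theorems of Rademacher and Fubini, almost every trajectory spends almost all of its time in $N$ at points where $\varphi$ is differentiable. For such trajectories \eqref{Eq:Decay} follows from \eqref{Eq:Trap}, and properness keeps them in $N$. The claim follows for all $n\in\mathcal C$ by continuity.

Thus transport over any time interval of length $2\delta/\varepsilon$ maps $\mathcal C$ holomorphically into $\mathcal C_0$. Holomorphic maps from a bounded open set into a fixed compact subset contract the infinitesimal Carath\'eodory metric by a uniform factor less than $1$ \cite{EH70}. On $\mathcal C_0$, this metric is comparable to a $K$-invariant metric of $G/P$. Hence there are $c,C>0$, independent of the geodesic, such that
\begin{equation}\label{Eq:Contract}
\|dA(t)_n\|\leq Ce^{-ct}\qquad\text{for all }n\in O .
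\end{equation}

Write $A(t)=kak'$, with $k,k'\in K$ and $a=\exp\mu(A(t))$. As $N$ is open and dense in $G/P$ and $K$ is compact, there is a compact set $N_1\subset N$ that meets every $K$-translate of $O$. Choose $n\in N_1\cap k'O$. We have $a=(ana^{-1})\,a\,n^{-1}$, and both $n$ and $ana^{-1}$ lie in a fixed compact subset of $N$. So $\|da_n\|$ is uniformly comparable to
\[
\|da_1\|=\max_{\alpha\in\Theta}e^{-\alpha(\mu(A(t)))}.
\]
With \eqref{Eq:Contract}, this gives $\alpha(\mu(A(t)))\geq ct-C'$ for all $\alpha\in\Theta$.

Finally, fix $p\in\tS$ and apply this to a minimizing geodesic from $\gamma p$ to $p$. The transport along it equals $\rho(\gamma)$ up to multiplication by $K$ on both sides. Its length is comparable to $|\gamma|$. This is \eqref{Eq:Anosov}, and Theorem A is proved. \qed

\section{From Representations to Higgs Bundles}\label{Sec:Torelli}

\subsection{A Family of Indefinite Forms}

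Fix a real minimal bundle. Trivializing $D$ over $\tS$, we regard every fiber as $\C^n$, with its usual conjugation. The harmonic metric at $p$ is written $\langle\cdot,\cdot\rangle$, and Hermitian forms are linear in the first variable. Let $\sigma$ be $+1$ on $L\oplus L^{-1}$ and $-1$ on $W$, and define
\[
H_p(v,w)=\langle\sigma v,w\rangle .
\]
Choose a local unit section $v_+$ of $L$, and set $v_-=\bar v_+$. Let $(w_i)$ be a unitary frame of $W$, and let $s_\pm$ be the coordinates along $v_\pm$. The dual form of $H_p$, on covectors, is
\[
H_p^\vee(s,t)=s(v_+)\overline{t(v_+)}+s(v_-)\overline{t(v_-)}-\sum_is(w_i)\overline{t(w_i)} .
\]
In a local coordinate $z$, write $ev_+=av_-$. Then $|a|=|e|\neq0$.

\begin{lemma}\label{Lem:Derivatives}
For constant vectors $v,w$ and constant covectors $s,t$,
\begin{align*}
\partial_zH(v,w)&=-2a\,s_+(v)\overline{s_-(w)},&
\partial_z\partial_{\zbar}H(v,w)&=2|a|^2\sum_\pm s_\pm(v)\overline{s_\pm(w)},\\
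\partial_zH^\vee(s,t)&=2a\,s(v_-)\overline{t(v_+)},&
\partial_z\partial_{\zbar}H^\vee(s,t)&=2|a|^2\sum_\pm s(v_\pm)\overline{t(v_\pm)} .
\end{align*}
Moreover, $\partial_z^2H(v,w)$ is a multiple of $\partial_zH(v,w)$ plus $2\langle(er+re)v,w\rangle$.
\end{lemma}

\begin{proof}
Constant vectors satisfy $\nabla_zv=-\phi v$ and $\nabla_{\zbar}v=-\phi^*v$. We have $\nabla\sigma=0$ and $\sigma e=e\sigma=e$, while $r$ anticommutes with $\sigma$. Therefore
\[
\partial_zH(v,w)=-\langle(\sigma\phi+\phi\sigma)v,w\rangle=-2\langle ev,w\rangle .
\]
Next, $\nabla_{\zbar}e=0$ and $er^*=r^*e=0$, so
\[
\partial_{\zbar}\partial_zH(v,w)=2\langle(ee^*+e^*e)v,w\rangle .
\]
Since $e^2=0$, we also have
\[
\partial^2_zH(v,w)=-2\langle(\nabla_ze)v,w\rangle+2\langle(er+re)v,w\rangle,
\]
and $\nabla_ze$ is a multiple of $e$. The formulas for $H^\vee$ are the same computation in the dual bundle, whose Higgs field is $-\phi^{\mathsf T}$.
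\end{proof}

\begin{lemma}\label{Lem:Positive}
Suppose $\gamma_k\to\infty$ in $\Gamma$ and $\rho(\gamma_k)/\|\rho(\gamma_k)\|$ converges to the rank one map $v\mapsto\ell(v)v^0$. Then $H_p(v^0,v^0)>0$ and $H_p^\vee(\ell,\ell)>0$ for every $p\in\tS$.
\end{lemma}

\begin{proof}
Use the frame of Lemma \ref{Lem:ODE} along a minimizing geodesic from $\gamma_kp$ to $p$, and the standard module. The group $K_\theta$ preserves $L\oplus L^{-1}$ and $W$. So in this frame
\[
H(v,v)=|v_1|^2+|v_{-1}|^2-|v_0|^2\geq Q(v).
\]
By Lemma \ref{Lem:Cone}, for large $k$ the transport sends the cone $\{R\leq2\}$ into $\{R\leq2-\delta\}$. On the latter, $H(v,v)\geq\frac\delta2|v|^2$.

By equivariance, $\rho(\gamma_k)$ thus maps a unitary translate of the cone $\{R\leq2\}$ at $p$ into $\{H_p(v,v)\geq\frac\delta2|v|_p^2\}$. Pass to a subsequence along which these translates converge. Their limit has interior, so it contains a vector outside $\ker\ell$. It follows that $H_p(v^0,v^0)>0$.

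The dual bundle is again a minimal bundle, with form $H^\vee$. Its holonomy at $\gamma_k^{-1}$ is the transpose of $\rho(\gamma_k)$. The same argument gives $H_p^\vee(\ell,\ell)>0$.
\end{proof}

\subsection{The Two-Point Function}

Now take two real minimal bundles as in Theorem B. After a conjugation they have the same holonomy $\rho:\Gamma\to\SL_n\R$. Objects attached to the second bundle carry a prime, and $\zeta$ is a local coordinate on $\tS'$. Define $f:\tS\times\tS'\to\R$ by contracting $H_p^\vee$ with $H'_{p'}$:
\[
f(p,p')=H'_{p'}(v_+,v_+)+H'_{p'}(v_-,v_-)-\sum_iH'_{p'}(w_i,w_i).
\]
This function is invariant under the diagonal action of $\Gamma$.

\begin{lemma}\label{Lem:Proper}
The function $f$ tends to $+\infty$ at infinity in $(\tS\times\tS')/\Gamma$.
\end{lemma}

\begin{proof}
After passing to a subsequence, a divergent sequence is represented by $(p_k,\gamma_k^{-1}p'_k)$, with $p_k\to p$, $p_k'\to p'$, and $\gamma_k\to\infty$. By Theorem A we may assume that $\rho(\gamma_k)/\|\rho(\gamma_k)\|$ converges to a rank one map $v\mapsto\ell(v)v^0$. Since $H'_{\gamma_k^{-1}p_k'}=\rho(\gamma_k)^*H'_{p'_k}$,
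\[
\frac{f(p_k,\gamma_k^{-1}p_k')}{\|\rho(\gamma_k)\|^2}\longrightarrow H'_{p'}(v^0,v^0)\,H_p^\vee(\ell,\ell).
\]
Both factors are positive by Lemma \ref{Lem:Positive}, and $\|\rho(\gamma_k)\|\to\infty$.
\end{proof}

At a pair $(p,p')$, put
\[
\kappa=s'_+(v_+),\qquad\tau=s'_+(v_-).
\]
The two bundles have the same conjugation, so $s'_-(v_-)=\bar\kappa$ and $s'_-(v_+)=\bar\tau$. This is the only place where the real structure is essential. Let $b$ be the $W'$-component of $v_+$, and let $c$ be the restriction of $s'_+$ to $W$. Then $\bar b$ and $\bar c$ are the corresponding objects for $v_-$ and $s'_-$. Define
\begin{equation}\label{Eq:u}
u=H'(v_\pm,v_\pm)=|\kappa|^2+|\tau|^2-|b|^2,\qquad
u'=H^\vee(s'_\pm,s'_\pm)=|\kappa|^2+|\tau|^2-|c|^2 .
\end{equation}
Lemma \ref{Lem:Derivatives} gives
\begin{equation}\label{Eq:Jet}
\begin{aligned}
f_z&=2a\,\big(2\bar\kappa\tau-\langle\bar b,b\rangle'\big),&\qquad
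f_\zeta&=-2a'\big(2\kappa\tau-\langle c,\bar c\rangle\big),\\
f_{z\zbar}&=4|a|^2u,&
f_{\zeta\bar\zeta}&=4|a'|^2u',\\
f_{z\bar\zeta}&=-4a\bar a'\,\bar\kappa^2,&
f_{z\zeta}&=-4aa'\,\tau^2 .
\end{aligned}
\end{equation}
By the first line and the Cauchy--Schwarz inequality, $2|\kappa||\tau|\leq|b|^2+|f_z|/(2|a|)$, and similarly for $c$. Substituting in \eqref{Eq:u}, we obtain the key inequalities
\begin{equation}\label{Eq:Key}
u\leq(|\kappa|-|\tau|)^2+\frac{|f_z|}{2|a|},\qquad
u'\leq(|\kappa|-|\tau|)^2+\frac{|f_\zeta|}{2|a'|}.
\end{equation}

Let $Z\subset\tS\times\tS'$ be the set where $f$ attains its minimum. By Lemma \ref{Lem:Proper}, it is non-empty and $Z/\Gamma$ is compact.

\begin{lemma}\label{Lem:Minimum}
At each point of $Z$, exactly one of $\kappa,\tau$ vanishes, and $b=0$, $c=0$. Consequently,
\[
(L\oplus L^{-1})_p=(L'\oplus L'^{-1})_{p'},\qquad W_p=W'_{p'},\qquad f_{\zeta\zeta}=0,\qquad f_{\zeta\bar\zeta}>0 .
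\]
\end{lemma}

\begin{proof}
At a minimum, the complex Hessian of $f$ is positive semidefinite, both in the coordinates $(z,\zeta)$ and in the coordinates $(z,\bar\zeta)$. Put $m=\max\{|\kappa|,|\tau|\}$. By \eqref{Eq:Jet},
\[
u\geq0,\qquad u'\geq0,\qquad uu'\geq m^4 .
\]
If $m=0$, then $u\geq0$ forces $b=0$. All components of $v_+$ would then vanish, which is absurd. So $m>0$.

Since $df=0$, the inequalities \eqref{Eq:Key} give
\[
m^4\leq uu'\leq(|\kappa|-|\tau|)^4 .
\]
Hence one of $\kappa,\tau$ is zero, and $u=u'=m^2$. By \eqref{Eq:u}, $b=0$ and $c=0$. The first of these identifies the two planes, and the second identifies $W$ with $W'$.

Finally, $e'r'+r'e'$ exchanges the two summands $L'\oplus L'^{-1}$ and $W'$. The form $H^\vee$ is block diagonal for this decomposition. As $f_\zeta=0$, the last statement of Lemma \ref{Lem:Derivatives} gives $f_{\zeta\zeta}=0$.
\end{proof}

\begin{proposition}\label{Prop:Graph}
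Near each of its points, $Z$ is the graph of a local isometry $(\tS,g_e)\to(\tS',g_{e'})$. This isometry is holomorphic where $\tau=0$ and antiholomorphic where $\kappa=0$.
\end{proposition}

\begin{proof}
Let $(p_0,p_0')\in Z$, and suppose $\tau=0$ there. The other case is the same, with $\zeta$ and $\bar\zeta$ exchanged. By Lemma \ref{Lem:Minimum}, the real Hessian of $f(p_0,\cdot)$ at $p_0'$ is positive definite. So for $p$ near $p_0$, the function $f(p,\cdot)$ has a unique critical point $F(p)$ near $p_0'$. It is a local minimum and depends smoothly on $p$. Set $\psi(p)=f(p,F(p))$.

Along the graph of $F$ we have $f_\zeta=0$ and $f_z=\psi_z$. Near $p_0$ we also have $|\kappa|>|\tau|$ and $u'>0$. Hence \eqref{Eq:Key} gives
\[
0<u'\leq|\kappa|^2,\qquad u\leq|\kappa|^2+\frac{|\psi_z|}{2|a|}.
\]
The function $f(p,p')-\psi(p)$ has a local minimum at each point of the graph. Its complex Hessian is therefore positive semidefinite there, and so
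\[
\psi_{z\zbar}\leq f_{z\zbar}-\frac{|f_{z\bar\zeta}|^2}{f_{\zeta\bar\zeta}}
=4|a|^2\Big(u-\frac{|\kappa|^4}{u'}\Big)\leq2|a|\,|\psi_z| .
\]
Thus $\psi$ is a supersolution of a linear elliptic equation with bounded coefficients and no zeroth order term. It has a minimum at $p_0$, so it is constant near $p_0$ by the strong maximum principle. This shows that $Z$ coincides locally with the graph of $F$.

Lemma \ref{Lem:Minimum} now applies along the graph, and gives $f_{z\zeta}=f_{\zeta\zeta}=0$ and $u'=|\kappa|^2$. Differentiate the identity $f_\zeta(p,F(p))=0$. The $z$-derivative gives $\partial_z\bar F=0$, so $F$ is holomorphic. The $\zbar$-derivative gives
\[
|F_z|=\frac{|f_{z\bar\zeta}|}{f_{\zeta\bar\zeta}}=\frac{|a|}{|a'|},
\]
so $F$ is a local isometry.
\end{proof}

\subsection{Proof of Theorem B}

The projection $Z/\Gamma\to\Sigma$ is a local homeomorphism of compact spaces, hence a covering. So each component of $Z$ is the graph of a local isometry $F:\tS\to\tS'$. Both surfaces are complete and simply connected, so $F$ is a global isometry.

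Since $Z/\Gamma$ is compact, $F$ lies at bounded distance from the equivariant map given by the markings. For $\gamma\in\Gamma$, the map $\gamma^{-1}F\gamma F^{-1}$ is then a conformal automorphism of the disk $\tS'$ with bounded hyperbolic displacement. Such an automorphism is the identity. Therefore $F$ is equivariant, and descends to an isometry $\Sigma\to\Sigma'$ compatible with the markings. In particular it preserves orientation, and so it is holomorphic. This proves that $\Sigma=\Sigma'$ in $T(S)$.

Identify the two surfaces by $F$. We have $\tau=0$ along the graph, and Lemma \ref{Lem:Minimum} shows that the two splittings $L\oplus L^{-1}\oplus W$ of the flat bundle coincide. The two harmonic metrics differ by a positive parallel automorphism $B$, and they define the same $\nabla$ and $\Phi$. Both metrics are real and make the splitting orthogonal, so $B$ is real and preserves the splitting. Then $B^{1/2}$ is an automorphism of the Higgs bundle that preserves the splitting and carries one metric to the other. Hence it also carries one orthogonal structure to the other. \qed

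\begin{remark}
For a complex minimal bundle, $|s'_+(v_+)|$ and $|s'_-(v_-)|$ need not agree, and Lemma \ref{Lem:Minimum} has no pointwise analogue. Already for two disjoint planes in $\mathbb H^3$, the function $f$ has a nondegenerate minimum at the feet of the common perpendicular. A proof in the complex case would have to use the common holonomy for more than the properness of $f$.
\end{remark}

\section{The Cubic Locus and Geometric Structures}\label{Sec:Examples}

\subsection{Proof of Corollary C}

Choose a square root of $\K$. Up to non-zero constants, the point $(0,q_3,0)$ of the Hitchin section is
\[
E=\K^{3/2}\oplus\K^{1/2}\oplus\K^{-1/2}\oplus\K^{-3/2},\qquad
\Phi=\begin{pmatrix}0&0&q_3&0\\1&0&0&q_3\\0&1&0&0\\0&0&1&0\end{pmatrix}.
\]
This Higgs bundle is stable \cite{Hit92}. It is a real minimal bundle, with
\[
L=\K^{1/2},\qquad W=\K^{3/2}\oplus\K^{-3/2},\qquad\nu=(q_3,1).
\]
Two lifts to $\SL_4\R$ of a representation into $\PSL_4\R$ differ by a character of order two. This amounts to changing the square root of $\K$. So if two points of $\mathcal Q_3$ have the same image, Theorem B applies to suitable lifts. It shows that the Riemann surfaces agree and that the Higgs bundles are isomorphic. As $\mathrm{tr}\,\Phi^3$ is a non-zero multiple of $q_3$, the map is injective.

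It remains to prove properness, for which we use the domination inequality of \cite{BDL}. By \eqref{Eq:Q}, we have $\dot Q\geq2Q$. Iterating around a closed geodesic of $g_e$, we see that the logarithm of the spectral radius of $\rho(\gamma)$ is at least the $g_e$-length of $\gamma$. By \eqref{Eq:e} below, $g_e$ has curvature at least $-4$. The maximum principle then gives $g_e\geq\frac14g_{\mathrm{hyp}}$.

Hence, if $\rho$ stays in a compact set, each closed curve has bounded hyperbolic length on $\Sigma$. So $\Sigma$ stays in a compact subset of $T(S)$. The differential $q_3$ depends continuously on $(\Sigma,\rho)$, so it is bounded as well. A proper continuous injection between manifolds is a homeomorphism onto a closed subset. \qed

\subsection{Relation to Guichard--Wienhard}\label{Sec:GW}

Let $\rho$ be the holonomy of a minimal bundle. By Theorem A it has a boundary map $\xi:\partial_\infty\Gamma\to G/P$, and we view $G/P$ as the orbit of the line $\g_2$ in $\mathbb P\g$. Let $\mathcal F$ be the variety of Borel subalgebras of $\g$, and define
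\[
\Omega_\rho=\{\mathfrak b\in\mathcal F\;:\;\xi(t)\not\subset\mathfrak b\text{ for all }t\in\partial_\infty\Gamma\}.
\]

\begin{proposition}
For every $G$, including $\Eeight$, the quotient $\rho(\Gamma)\backslash\Omega_\rho$ is a non-empty closed $(G,\mathcal F)$-manifold.
\end{proposition}

\begin{proof}
The Borel subalgebras containing $\g_2$ form a closed $P$-invariant subset of $\mathcal F$. It is the union of the Schubert cells indexed by the Weyl group elements $w$ with $w^{-1}\theta>0$. The longest element $w_0$ sends $\theta$ to $-\theta$, so this set contains exactly one element of each pair $\{w,w_0w\}$. It is therefore a balanced thickening. By Kapovich, Leeb, and Porti \cite{KLP18a}, extending \cite{GW12}, a $P$-Anosov group acts properly discontinuously and cocompactly on the complement of a balanced thickening of its limit set. The action is free because $\Gamma$ is torsion-free.

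The removed set fibers over the circle $\partial_\infty\Gamma$, and its fibers are proper complex subvarieties of $\mathcal F$. Its dimension is less than that of $\mathcal F$, so $\Omega_\rho$ is non-empty.
\end{proof}

For a real minimal bundle, the same construction works in the manifold of full flags of $\R^n$, where the fibers have codimension $n-1\geq2$. By Theorem B, the holonomy of the resulting closed manifold determines the Riemann surface and the Higgs bundle from which it was built.

\appendix
\section{The Global Estimate}\label{App}

We prove Proposition \ref{Prop:Estimate}. The argument is the usual maximum principle for cyclic Higgs bundles; compare \cite[Appendix A]{Eva} and \cite{BDL}.

For a local holomorphic section $s$ of the adjoint bundle, Hitchin's equation gives, away from the zeros of $s$,
\[
\partial_z\partial_{\zbar}\log|s|^2\geq\frac{([\phi,\phi^*],[s,s^*])}{|s|^2}.
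\]
Equality holds if $s$ is a section of a $\nabla$-parallel line subbundle. Since $\g_{\pm3}=0$, we have $[\phi,\phi^*]=[e,e^*]+[r,r^*]$. Moreover $[e,e^*]=-|e|^2h$ and $(h,[r,r^*])=|r|^2$. As $(h,h)=2$, the Cauchy--Schwarz inequality gives $|[r,r^*]|^2\geq\frac12|r|^4$. Taking $s=e$ and $s=r$, we find
\begin{align}
\partial_z\partial_{\zbar}\log|e|^2&=2|e|^2-|r|^2,\label{Eq:e}\\
\partial_z\partial_{\zbar}\log|r|^2&\geq-|e|^2+\tfrac12|r|^2 .\nonumber
\end{align}

Assume $r\not\equiv0$, and put $\omega=\log\big(|r|^2/(2|e|^2)\big)$. This is a globally defined function on $\Sigma$, equal to $-\infty$ at the zeros of $r$. Elsewhere,
\[
|e|^{-2}\,\partial_z\partial_{\zbar}\,\omega\geq3(\exp\omega-1)\geq3\omega .
\]
At a maximum this gives $\omega\leq0$. If the maximum were $0$, the strong maximum principle would give $\omega\equiv0$. By \eqref{Eq:e}, the metric $g_e$ would then be flat, which is impossible in genus at least two. So $\max\omega<0$, as required. \qed

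\begin{thebibliography}{KLP18b}

\bibitem[BPS19]{BPS19} J.~Bochi, R.~Potrie, A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[BD]{BD} S.~Bronstein, C.~Davalo, \emph{Anosov deformations of Barbot representations}, preprint (2025).

\bibitem[BDL]{BDL} S.~Bronstein, C.~Davalo, Q.~Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

\bibitem[CS21]{CS21} B.~Collier, A.~Sanders, \emph{$(G,P)$-opers and global Slodowy slices}, Adv. Math. 377 (2021).

\bibitem[CTT19]{CTT19} B.~Collier, N.~Tholozan, J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. 168 (2019).

\bibitem[CT]{CT} B.~Collier, J.~Toulisse, \emph{Holomorphic curves in the 6-pseudosphere and cyclic surfaces}, arXiv:2302.11516.

\bibitem[CTW]{CTW} B.~Collier, J.~Toulisse, R.~Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, preprint (2025).

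\bibitem[Cor88]{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988).

\bibitem[DE1]{DE1} C.~Davalo, P.~Evans, \emph{$\mathsf G_2'$-Slodowy slices I: geometric structures}, arXiv:2510.12757.

\bibitem[DE2]{DE2} C.~Davalo, P.~Evans, \emph{$\mathsf G_2'$-Slodowy slices II: Anosov representations}, preprint (2026).

\bibitem[EH70]{EH70} C.~Earle, R.~Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. 16 (1970).

\bibitem[Eva]{Eva} P.~Evans, \emph{Geometric structures for the $\mathsf G_2'$-Hitchin component}, arXiv:2405.04492.

\bibitem[Fil]{Fil} S.~Filip, \emph{Uniformization of some weight 3 variations of Hodge structure, Anosov representations, and Lyapunov exponents}, preprint.

\bibitem[FG06]{FG06} V.~Fock, A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

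\bibitem[GW12]{GW12} O.~Guichard, A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[Hel]{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[Hit87]{Hit87} N.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[Hit92]{Hit92} N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem[KLP18a]{KLP18a} M.~Kapovich, B.~Leeb, J.~Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. 22 (2018).

\bibitem[KLP18b]{KLP18b} M.~Kapovich, B.~Leeb, J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).

\bibitem[Lab06]{Lab06} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

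\bibitem[Lab07]{Lab07} F.~Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. 3 (2007).

\bibitem[Lab17]{Lab17} F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017).

\bibitem[Lof01]{Lof01} J.~Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. 123 (2001).

\bibitem[Nie24]{Nie24} X.~Nie, \emph{Cyclic Higgs bundles and minimal surfaces in pseudo-hyperbolic spaces}, Adv. Math. 436 (2024).

\bibitem[SS]{SS} N.~Sagman, P.~Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.

\bibitem[Sim88]{Sim88} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).

\bibitem[Zha]{Zha} J.~Zhang, \emph{Non-maximal Anosov representations from surface groups to $\mathrm{SO}_0(2,3)$}, preprint.

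\end{thebibliography}

\end{document}
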